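\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\csm}{{c_{\mathrm{SM}}}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title[Linear sections and projection from a point]{
Linear sections, Chern classes,\\ and projection from a point
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Aluffi states that an explicit involution exchanges the
Chern-Schwartz-MacPherson class of a locally closed subset of projective
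space with the Euler characteristics of its general linear sections. We give
a short proof, valid over every algebraically closed field of
characteristic~$0$. Both invariants are unchanged by projection from a general
point, so it is enough to compare them for projective space itself, where the
statement is the summation of a geometric series.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}\label{statement}
Fix an algebraically closed field $k$ of characteristic~$0$. Two polynomials
are attached in \cite{Alu13} to a locally closed set $X\subseteq \Pbb^n$
over~$k$. The first lists the Euler characteristics of the sections of $X$ by
general hyperplanes $H_1,H_2,\dots$:
\[
\chi_X(t):=\sum_{r\ge 0}\chi(X\cap H_1\cap\dots\cap H_r)\,(-t)^r\quad.
\]
The second lists the coefficients of the Chern-Schwartz-MacPherson class
of~$X$:
\[
\gamma_X(t):=\sum_{r\ge 0}\gamma_r\,t^r\quad,\quad\text{where}\quad
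\csm(\one_X)=\sum_{r\ge 0}\gamma_r\,[\Pbb^r]\in A_*\Pbb^n\quad.
\]
They are compared by means of the linear operator
\[
\cI(q):=\frac{t\,q(-t-1)+q(0)}{t+1}
\]
on $\Zbb[t]$. This operator sends $a+t\,u(t)$ to $a-t\,u(-t-1)$, so it is an
involution.

\begin{theorem}[Aluffi; \cite{Alu13}, Theorem~1.1]\label{main}
If $X\subseteq\Pbb^n$ is any locally closed set, then
\[
\chi_X=\cI(\gamma_X)\quad\text{and}\quad \gamma_X=\cI(\chi_X)\quad.
\]
\end{theorem}

In this note we prove Theorem~\ref{main} by induction on~$n$. By additivity,
$X$ may be taken to be closed and irreducible. If $X=\Pbb^n$, both polynomials
are known explicitly. If not, we project $X$ from a general point. Counting
points in the fibers gives a constructible function on $\Pbb^{n-1}$, and this
function has the same two polynomials as~$X$.

\subsection{}\label{earlier}
That the degrees of the $\csm$ classes of a complex projective variety are
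linear combinations of Euler characteristics of general linear sections was
observed earlier by Ohmoto \cite{Ohm03}. The proof of Theorem~\ref{main} in
\cite{Alu13}, \S2, rests on the adjunction formula
\begin{equation}\label{adj}
\csm(\one_{X\cap H})=\frac{h}{1+h}\cap\csm(\one_X)\quad,
\end{equation}
where $H$ is a general hyperplane and $h=c_1(\cO(1))$. This is derived there
from a formula for the $\csm$ class of a hypersurface in terms of a Segre
class, together with Teissier's idealistic Bertini theorem. Over~$\Cbb$,
\eqref{adj} is also a case of Sch\"urmann's transversality formula
\cite{Sch17}, which is proved with characteristic cycles. The simplest earlier
argument known to us is the one contained in \S4.3 and \S4.5 of \cite{Alu13}.
It uses resolution of singularities to replace $X$ by nonsingular varieties
mapping to~$\Pbb^n$, Bertini's theorem to see that the preimages of general
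linear subspaces are nonsingular, and the normal bundle sequence to compute the
Chern classes of these preimages. A binomial summation then produces~$\cI$.

All three arguments pass through the Chern class of a section of a variety,
and so must control how the hyperplanes meet that variety. The proof below
omits this step. It invokes no resolution, no Bertini or transversality
theorem, and no adjunction formula, not even for nonsingular varieties. Its
inputs are the projection formula and the properties which define $\chi$ and
$\csm$. The existence of $\chi$ and $\csm$ is a substantial fact, but it is
needed in order to state Theorem~\ref{main}, and we use nothing about their
construction.

The closest precedent for the method is due to Marco-Buzun\'ariz
\cite{Mar12}. He computes the Euler characteristic of an algebraic subset of
$\Cbb^n$ by a general linear projection and a recursion on the branch locus,
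and extracts a polynomial invariant from the recursion. In an appendix to that
paper, Rennemo relates this invariant to the $\csm$ class. (We know the
appendix only through the abstract and the account in \cite{Alu13}, \S4.5.)
Thus the idea of a recursion by projections, and the fact that such a
recursion computes $\csm$, are theirs. Our point is that projection also
preserves the Euler characteristics of all general linear sections, and that
this suffices to prove Theorem~\ref{main}.

\subsection{}
Definitions are recalled in \S\ref{defs} and \S\ref{polys}, and the proof
occupies \S\ref{proj} and \S\ref{proofmt}. In \S\ref{after} we recover
\eqref{adj} as a consequence and work out an example.


\section{Sections and projections}\label{thmsec}

\subsection{Euler characteristic and $\csm$ classes}\label{defs}
Varieties are irreducible and complete, subvarieties are closed, and points
are closed points. The group $\cC(V)$ of {\em constructible functions\/} on a
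variety $V$ consists of the integer combinations of the indicator functions
$\one_Z$ of subvarieties $Z\subseteq V$. It contains $\one_X$ for every locally
closed $X\subseteq V$. The Euler characteristic is additive, and equals
$\int c(TV)\cap[V]$ for $V$ nonsingular and projective; in particular
$\chi(\Pbb^m)=m+1$. By additivity it defines a homomorphism
$\chi:\cC(V)\to\Zbb$ with $\chi(\one_X)=\chi(X)$. A morphism $f:V\to W$ induces
a homomorphism
\[
f_*:\cC(V)\to\cC(W)\quad,\quad
(f_*\varphi)(y)=\chi(\varphi\cdot\one_{f^{-1}(y)})\quad.
\]

By definition, the Chern-Schwartz-MacPherson transformation is the family of
homomorphisms $\csm:\cC(V)\to A_*V$ satisfying
\begin{itemize}
\item (functoriality) $f_*\csm(\varphi)=\csm(f_*\varphi)$ for all $f:V\to W$;
\item (normalization) $\csm(\one_V)=c(TV)\cap[V]$ if $V$ is nonsingular.
\end{itemize}
This theory is due to MacPherson \cite{Mac74} over~$\Cbb$; see \cite{Ken90}
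and \cite{Alu06} for arbitrary~$k$. Mapping $V$ to a point gives
$\chi(\varphi)=\int\csm(\varphi)$, and therefore
\begin{equation}\label{fubini}
\chi(f_*\varphi)=\chi(\varphi)\quad.
\end{equation}

\subsection{The polynomials of a constructible function}\label{polys}
For the induction we extend both polynomials to all $\varphi\in\cC(\Pbb^n)$,
as is done in \cite{MRWW}, \S2.3. Let $F_n$ be the (irreducible) variety of
flags of linear subspaces
\[
L:\quad \Pbb^n=L^0\supset L^1\supset\dots\supset L^n\quad,
\]
indexed by codimension, so that $L^n$ is a point. For a general $L\in F_n$, set
\[
\chi_\varphi(t):=\sum_{r=0}^n\chi(\varphi\cdot\one_{L^r})\,(-t)^r\quad,\quad
\gamma_\varphi(t):=\sum_{r=0}^n\left(\int h^r\cap\csm(\varphi)\right)t^r\quad.
\]
The word `general' makes sense because $L\mapsto\chi(\varphi\cdot\one_{L^r})$
is a constructible function on~$F_n$: it is the push-forward of
$(x,L)\mapsto\varphi(x)$ from the incidence variety
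$\{(x,L)\mid x\in L^r\}$. So these $n+1$ functions are constant on a nonempty
open set $U_\varphi\subseteq F_n$, and $\chi_\varphi$ is computed by any
$L\in U_\varphi$.

Since nonempty open subsets of $F_n$ meet, $\chi_\varphi$ is well-defined and
additive in~$\varphi$; and $\gamma_\varphi$ is additive since $\csm$ is. The
successive intersections of general hyperplanes form a general flag, so for
$\varphi=\one_X$ we obtain the polynomials $\chi_X$ and $\gamma_X$ of
\S\ref{statement}.

\subsection{Projection from a point}\label{proj}
Let $X\subsetneq\Pbb^n$ be a subvariety, and let $p\notin X$. Projection from
$p$ is a morphism $\pi:X\to\Pbb^{n-1}$, and we put
\[
\psi:=\pi_*\one_X\in\cC(\Pbb^{n-1})\quad.
\]
No line through $p$ lies in $X$, so the fibers of $\pi$ are finite, and
$\psi(y)$ is just the number of points of $\pi^{-1}(y)$.

\begin{prop}\label{projprop}
\textup{(i)} For every $p\notin X$, $\gamma_\psi=\gamma_X$.

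\textup{(ii)} The point $p\notin X$ may be chosen so that $\chi_\psi=\chi_X$.
\end{prop}

\begin{proof}
(i) Let $\iota:X\to\Pbb^n$ be the inclusion, and let $c\in A_*X$ be the class
$\csm(\one_X)$ taken on $X$ itself. By functoriality and the projection formula
(\cite{Ful84}, Proposition~2.5(c)), the coefficients of $t^r$ in $\gamma_X$
and in $\gamma_\psi$ are respectively
\[
\int c_1(\iota^*\cO(1))^r\cap c\quad\text{and}\quad
\int c_1(\pi^*\cO(1))^r\cap c\quad.
\]
They agree: $\pi$ is given by linear forms with no common zero on $X$, so
$\pi^*\cO(1)\cong\iota^*\cO(1)$.

(ii) The flags whose point $L^n$ is not in $X$ form a nonempty open subset
of~$F_n$. Choose one that lies in $U_{\one_X}$, and let $p$ be its point.

Taking cones with vertex $p$ identifies the flags $M\in F_{n-1}$ with the flags
$L\in F_n$ for which $L^n=\{p\}$. Under this identification,
\[
X\cap L^r=\pi^{-1}(M^r)\quad\text{for $r<n$,}\qquad X\cap L^n=\emptyset\quad.
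\]
The set of $M$ for which $L\in U_{\one_X}$ is open in $F_{n-1}$, and it is
nonempty by the choice of~$p$. Hence it meets $U_\psi$: there is a flag $M$
computing $\chi_\psi$ whose cone $L$ computes~$\chi_X$. For $r<n$,
\eqref{fubini} gives
\[
\chi(X\cap L^r)=\chi(\pi_*\one_{\pi^{-1}(M^r)})
=\chi(\psi\cdot\one_{M^r})\quad,
\]
and the coefficient of $t^n$ is $0$ in both polynomials.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmt}
As $\cI$ is an involution, it is enough to show that
\begin{equation}\label{goal}
\chi_\varphi=\cI(\gamma_\varphi)\qquad\text{for all $\varphi\in\cC(\Pbb^n)$.}
\end{equation}
We use induction on $n$. Both sides are additive, so we may assume that
$\varphi=\one_X$ for a subvariety $X\subseteq\Pbb^n$.

Suppose first that $X=\Pbb^n$; this is the only case if $n=0$. From
$c(T\Pbb^n)=(1+h)^{n+1}$ we get
\[
\gamma_X(t)=\frac{(1+t)^{n+1}-1}{t}=\sum_{r=0}^n(1+t)^r\quad,
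\]
while $\chi_X(t)=\sum_{r=0}^n(n+1-r)(-t)^r$. Therefore
\[
(t+1)\,\chi_X(t)=(n+1)+t\sum_{r=0}^n(-t)^r=\gamma_X(0)+t\,\gamma_X(-t-1)\quad,
\]
which is \eqref{goal}.

If $X\ne\Pbb^n$, choose $p$ as in Proposition~\ref{projprop}(ii). The induction
hypothesis applies to $\psi\in\cC(\Pbb^{n-1})$, and
\[
\chi_X=\chi_\psi=\cI(\gamma_\psi)=\cI(\gamma_X)\quad.
\]
This proves the theorem.\qed

\subsection{}\label{after}
The adjunction formula \eqref{adj} (Proposition~2.6 in \cite{Alu13}) can now be
read off from the theorem.

\begin{corol}
Let $n\ge 1$ and $\varphi\in\cC(\Pbb^n)$. Then for a general hyperplane $H$,
\[
(1+h)\cap\csm(\varphi\cdot\one_H)=h\cap\csm(\varphi)
\quad\text{in $A_*\Pbb^n$.}
\]
\end{corol}

\begin{proof}
A general $H$ is the hyperplane $L^1$ of some flag in $U_\varphi$. Then
$U_\varphi$ cuts out a nonempty open set of flags of $H\cong\Pbb^{n-1}$, so
$\chi_\varphi(t)=\chi(\varphi)-t\,\chi_{\varphi|_H}(t)$. Apply $\cI$, and use
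\eqref{goal} on $\Pbb^n$ and on $H$:
\[
\gamma_\varphi(t)=\chi(\varphi)+t\,\chi_{\varphi|_H}(-t-1)
=\chi(\varphi)-\chi(\varphi|_H)+(t+1)\,\gamma_{\varphi|_H}(t)\quad.
\]
By functoriality, $\gamma_{\varphi|_H}=\gamma_{\varphi\cdot\one_H}$. Comparing
coefficients of $t^{r+1}$ now shows that the two classes in the statement have
the same coefficient of $[\Pbb^r]$, for all $r\ge 0$.
\end{proof}

\begin{example}
Let $X\subseteq\Pbb^3$ be the cone over a nonsingular conic. Projection from a
point not on $X$ is a double cover of $\Pbb^2$, branched along two distinct
lines $\ell$,~$\ell'$. Thus
$\psi=2\cdot\one_{\Pbb^2}-\one_\ell-\one_{\ell'}+\one_{\ell\cap\ell'}$, and
\begin{align*}
\gamma_X(t)&=2(3+3t+t^2)-2(2+t)+1=3+4t+2t^2\quad,\\
\chi_X(t)&=2(3-2t+t^2)-2(2-t)+1=3-2t+2t^2\quad.
\end{align*}
The second line records the Euler characteristics $3$, $2$, $2$ of the cone, of
a conic, and of two points. The involution matches the two sums term by term.
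\qede\end{example}

\begin{remark}
The only Chern class evaluated in the proof is that of~$\Pbb^n$.
Correspondingly, the induction of \S\ref{proofmt} characterizes
$\varphi\mapsto\gamma_\varphi$ as the unique family of homomorphisms
$\cC(\Pbb^n)\to\Zbb[t]$, $n\ge 0$, which satisfies
Proposition~\ref{projprop}(i) and sends $\one_{\Pbb^n}$ to
$\sum_{r=0}^n(1+t)^r$. This elementary uniqueness statement takes the place of
the one obtained from resolution of singularities in \cite{Alu13}, \S4.3.
\qede\end{remark}


\end{document}
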